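\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\mc}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\eop}{\hspace*{\fill}$\square$\vspace{1ex}}

\title{\LARGE\bf Root loci for systems with nearly normal generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The closed-loop eigenvalues of an infinite-dimensional system can reach infinity at a finite gain, even if the system is minimal and has bounded control and observation. It is shown that this never happens when the generator is a relatively trace class perturbation of a normal operator with compact resolvent. Nothing is assumed about the location, growth or separation of the eigenvalues. The system may be multivariable and non-minimal, and control and observation may be unbounded of total order one. The result fails for every larger order and for every larger Schatten class. For systems with a relative degree, the unbounded branches have the same directions and speeds as in finite dimensions, and their number is the classical one if the asymptotes avoid the spectrum. In particular, a collocated skew-adjoint system with one input has exactly one unbounded branch, and the other branches are in one-to-one correspondence with the zeros. This answers a question of Jacob and Morris. The patterns in which disjoint branches of such a system can join eigenvalues to zeros are also determined.
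\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{sys}
\dot x(t)=Ax(t)+Bu(t),\qquad y(t)=Cx(t)
\end{equation}
be a system with $m$ inputs and $m$ outputs on a Hilbert space $\cZ$. The feedback $u=-ky$ replaces $A$ by $A_k=A-kBC$. The curves traced by the eigenvalues of $A_k$ for $0\le k<\infty$ are the branches of the root locus.

For matrices these curves obey rules that go back to Evans \cite{Evans,KS}. If the first non-zero Markov parameter $M=CA^{r-1}B$ is invertible, then $mr$ branches are asymptotic to the $r$th roots of the eigenvalues of $-kM$, and the others converge to the zeros.

In infinite dimensions, Pohjolainen \cite{Poh} studied self-adjoint generators, Byrnes, Gilliam and He \cite{BGH} parabolic boundary control systems on an interval, and Reis and Selig \cite{RS} a boundary controlled heat equation. The closest work to this paper is that of Jacob and Morris \cite{JM}. Their main result, \cite[Thm.~3.2]{JM}, concerns minimal systems with discrete spectrum, bounded $B$ and $C$, and $m=1$. It states that each eigenvalue starts a branch defined for all $k\ge0$, and that this branch tends to a zero or to infinity. They raise the cases of unbounded, non-collocated and damped systems. They also ask whether the root locus of a collocated skew-adjoint system always resembles that of their wave equation example. For matrices, the latter situation is studied in \cite{Davies,DE}.

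The continuation argument in \cite{JM} does not rule out that a branch reaches infinity at a finite gain. Example~\ref{delay} shows that this occurs, so the existence statement needs a further hypothesis. The main result here, Theorem~\ref{main}, establishes existence when $A$ is a relatively trace class perturbation of a normal operator. It requires neither minimality, nor $m=1$, nor bounded $B$ and $C$. It also shows that the branches exhaust the closed-loop spectrum, finds the asymptotes, counts the branches along those asymptotes that avoid the spectrum, and gives bounds that are uniform in the gain. Example~\ref{string} and Theorem~\ref{sharp} show that the permitted order of unboundedness and the Schatten exponent are optimal. Section~\ref{sa} treats non-collocated self-adjoint systems, and Section~\ref{skew} answers the question on skew-adjoint systems.

The analytic input is Tolsa's theorem on analytic capacity \cite{T03,T14}. The use of this capacity for sums of Cauchy kernels and for perturbations of normal operators is not new. Lemma~\ref{vec}, and the factorization used in Proposition~\ref{key}, are found in the work of Guo, Jiang, Wang and Zhu \cite{GJWZ} on invariant subspaces. The simplest case of Theorem~\ref{pair} is a form of a theorem of Nazarov, published by Eremenko and Zhang \cite{EZ}.

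\section{Transfer Functions}

Throughout, $\cZ$ is infinite-dimensional, domains carry the graph norm, and eigenvalues are counted with algebraic multiplicity.

\begin{defn}
An operator $A$ is {\em nearly normal} if $A=N+V$ on $D(A)=D(N)$, where $N$ has compact resolvent and is normal in some equivalent inner product, and $V:D(N)\to\cZ$ is of trace class.
\end{defn}

This inner product is used from now on, and $\{e_n\}$ is an orthonormal basis with $Ne_n=\nu_ne_n$. Every Riesz-spectral operator whose eigenvalues tend to infinity is nearly normal, and finitely many Jordan blocks are allowed. If $\sum(1+|\nu_n|)^{-1}<\infty$, then $V$ may be any bounded operator on $\cZ$.

Except in the counterexamples of Section~\ref{rl}, {\em $A$ is nearly normal, and $B:\mc^m\to\cZ$ and $C:D(A)\to\mc^m$ are bounded.} Then $A_k$ is nearly normal as well. The transfer function is $G(s)=C(s-A)^{-1}B$.

This setting includes unbounded control. Let $V=0$, and let $\cZ_\alpha$ be the space with norm $\|(1+|N|)^\alpha x\|$. If $B$ maps into $\cZ_{-\beta}$ and $C$ is bounded on $\cZ_\gamma$, where
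\begin{equation}\label{order}
\beta+\gamma\le1,
\end{equation}
then the assumptions hold on the state space $\cZ_{-\beta}$.

\begin{defn}
Let $q\ge0$, let $E\subset\mc$ be closed, and let $E_s$ be the connected component of $E$ containing $s$. The set $E$ is {\em $q$-thin} if $\diam E_s=o(|s|^{1-q})$ as $s\to\infty$ in $E$. It is {\em thin} if it is $0$-thin.
\end{defn}

All components of a thin set are compact. The aim of this section is to show that $G$ is small outside a thin set.

\begin{thm}[Tolsa]\label{tolsa}
There is an absolute constant $\kappa$ such that every compact connected set $K\subset\mc$ with $\diam K>0$ carries a probability measure $\varrho$ without atoms for which
\[
\varrho\Big\{s:\Big|\sum_n\frac{a_n}{s-\nu_n}\Big|\ge t\Big\}\le\frac{\kappa\sum_n|a_n|}{t\,\diam K}
\]
for all $t>0$ and all finite families $a_n,\nu_n\in\mc$.
\end{thm}

This combines three published facts. The analytic capacity of $K$ is at least $\frac14\diam K$. Every compact set supports a measure, of mass comparable to its analytic capacity, which gives each disc at most its radius and whose Cauchy operator has norm at most $1$ on $L^2$; see \cite{T03} and \cite[Thms.~4.14, 6.1]{T14}. For such a measure, the Cauchy transform maps finite measures into weak $L^1$ with an absolute bound \cite[Thm.~2.16]{T14}.

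The next lemma and its proof are a special case of \cite[Lemma~2.4]{GJWZ}.

\begin{lem}\label{vec}
Let $F(s)=\sum v_n/(s-\nu_n)$ be a finite sum with coefficients in a Hilbert space. If $K$ is compact and connected and $\|F\|\ge t>0$ on $K\setminus\{\nu_n\}$, then $\diam K\le e\kappa t^{-1}\sum\|v_n\|$.
\end{lem}

\pf Let $\xi$ be a standard complex Gaussian vector in the span of the $v_n$. For each $s\in K\setminus\{\nu_n\}$, the event $|\la F(s),\xi\ra|\ge t$ has probability at least $e^{-1}$. Also $\mathbb E|\la v_n,\xi\ra|\le\|v_n\|$. Apply Theorem~\ref{tolsa} to $\la F,\xi\ra$ and take expectations. \eop

\begin{lem}\label{thin}
Let $q\ge0$, $\nu_n\to\infty$, and let the vectors $v_n$ in a Hilbert space satisfy $\sum\|v_n\|(1+|\nu_n|)^{q-1}<\infty$. Put $F(s)=\sum v_n/(s-\nu_n)$. Then $E=\{\nu_n\}\cup\{s:\|F(s)\|\ge\eps\}$ is $q$-thin for every $\eps>0$.
\end{lem}

\pf The set $E$ is closed. Let $s\in E$ and $R=|s|$, and let $\Delta$ be the closed disc with centre $s$ and radius $R/2$. On $\Delta$, the terms with $|\nu_n|\notin[R/4,2R]$ contribute at most $6\sum\|v_n\|/(R+|\nu_n|)$. By dominated convergence this is less than $\eps/2$ for large $R$. Lemma~\ref{vec} then shows that every compact connected subset of $E\cap\Delta$ has diameter at most
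\[
\frac{2e\kappa}{\eps}\sum_{R/4\le|\nu_n|\le2R}\|v_n\|=o(R^{1-q}).
\]
If $E_s$ were not contained in $\Delta$, the boundary bumping theorem would give such a subset joining $s$ to $\partial\Delta$. This is impossible for large $R$. Hence the bound applies to $E_s$ itself. \eop

\begin{prop}\label{key}
For every $\eps>0$ there is a thin set $E\supset\sigma(A)$ such that $\|G(s)\|<\eps$ for $s\notin E$. The resolvent of $A$ is compact.
\end{prop}

\pf Write $V=P_1Q_1$ with Hilbert--Schmidt operators $Q_1:D(N)\to\ell^2$ and $P_1:\ell^2\to\cZ$. Put
\[
P=\begin{bmatrix}P_1&B\end{bmatrix},\qquad Q=\begin{bmatrix}Q_1\\C\end{bmatrix}.
\]
Then $V=P\Pi Q$, where $\Pi$ projects $\ell^2\oplus\mc^m$ onto $\ell^2$. Consider
\[
F(s)=Q(s-N)^{-1}P=\sum_n\frac{v_n}{s-\nu_n},\qquad v_n=\la\,\cdot\,,P^*e_n\ra Qe_n,
\]
as a function with values in the Hilbert space of Hilbert--Schmidt operators. By the Cauchy--Schwarz inequality,
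\[
\sum_n\frac{\|v_n\|_{HS}}{(1+|\nu_n|^2)^{1/2}}\le\|P\|_{HS}\|Q\|_{HS}.
\]
Lemma~\ref{thin} gives a thin set $E\supset\sigma(N)$ outside which $\|F\|<\frac12\min(\eps,1)$.

For $s\notin E$ the operator $I-\Pi F(s)$ is invertible, and hence so is $I-P\Pi Q(s-N)^{-1}$. Therefore $(s-A)^{-1}=(s-N)^{-1}(I-V(s-N)^{-1})^{-1}$ exists and is compact. Finally, $G(s)$ is a block of
\[
Q(s-A)^{-1}P=F(s)(I-\Pi F(s))^{-1},
\]
which has norm less than $\eps$. \eop

\begin{lem}\label{proper}
Let $h$ be meromorphic on $\mc$, with $|h|\le\eps$ outside a thin set $E$. Let $U$ be a component of $\{\eps<|h|\le\infty\}$. Then $U$ lies in a component of $E$, and $h$ takes each value $w$ with $\eps<|w|\le\infty$ the same finite, positive number of times on $U$. In particular, $U$ contains a pole.
\end{lem}

\pf The set $U$ is a connected subset of $E$, so it is bounded. Since $|h|=\eps$ on $\partial U$, the function $h$ is a proper holomorphic map from $U$ to the connected surface $\{\eps<|w|\le\infty\}$. \eop

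One consequence is a completeness theorem of Keldysh type. For rank-one perturbations under a growth condition, compare \cite[Thm.~2.1]{Bar}.

\begin{cor}
The generalized eigenvectors of a nearly normal operator span a dense subspace. In particular, every $A_k$ has infinitely many eigenvalues.
\end{cor}

\pf Let $y$ be orthogonal to all generalized eigenvectors of $A$, and let $x\in\cZ$. Then $\la(s-A)^{-1}x,y\ra$ is entire, and so is the transfer function
\[
h(s)=\la A(s-A)^{-1}x,y\ra=s\la(s-A)^{-1}x,y\ra-\la x,y\ra .
\]
By Proposition~\ref{key} and Lemma~\ref{proper}, $|h|\le\eps$ everywhere, for every $\eps>0$. Thus $\la x,y\ra=-h(0)=0$. \eop

\section{Zeros}

Let $\{\lambda_n\}$ be the eigenvalues of $A$, and let $d$ be an entire function with exactly these zeros. By the Weinstein--Aronszajn formula \cite[Thm.~IV.6.2]{Kato},
\[
p_k(s)=d(s)\det(I+kG(s))
\]
is entire, and its zeros, with multiplicity, are the eigenvalues of $A_k$. It is a polynomial in $k$, so by interpolation its coefficients are entire. The coefficient of $k^m$ is $p_\infty=d\det G$.

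The {\em zeros of the system} are the zeros of $p_\infty$, with multiplicity. Outside $\sigma(A)$ they are the transmission zeros. A system with $m=1$ is {\em minimal} if no eigenvalue is a zero, that is, if each eigenvalue is a pole of $G$ of order equal to its multiplicity.\footnote{Since $p_1=d+p_\infty$, this says that $\sigma(A)\cap\sigma(A_1)=\emptyset$, and it agrees with the definition in \cite{JM}. One implication is \cite[Thm.~2.7]{JM}. For the other, suppose that $Ax_0=\mu x_0$, $(\mu-A)x\in\ran B$ and $Cx=0$, with $x,x_0\ne0$. Then $\mu-A_1$ maps both vectors into the line $\ran B$, and it annihilates $x_0$ if they are dependent. In either case $\mu\in\sigma(A_1)$.}

\begin{defn}\label{rd}
The system has {\em relative degree $r$} if $C$ is bounded on $\cZ$, $\ran B\subset D(A^j)$ and $\ran C^*\subset D(A^{*l})$ for some integers $j,l\ge0$ with $j+l=r-1$, and
\[
CA^iB=0\quad(0\le i<r-1),\qquad M:=CA^{r-1}B\ \text{ is invertible}.
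\]
Here $CA^i$ means $(A^{*i}C^*)^*$ for $i\le l$. Every such system is said to have {\em smoothness $0$}. It has {\em smoothness $q>0$} if, in addition, $V=0$ and
\[
\sum_n|\nu_n|^{r-1+q}\,\|Ce_n\|\,\|B^*e_n\|<\infty .
\]
\end{defn}

For example, any system with bounded $C$ and invertible $CB$ has relative degree one.

\begin{lem}\label{H}
Suppose that the system has relative degree $r$ and smoothness $q$, and put $H(s)=s^rG(s)-M$.
\begin{enumerate}
\item For every $\eps>0$ there is a $q$-thin set $E\supset\sigma(A)$ outside which $\|H\|<\eps$.
\item If an open sector with vertex $0$ contains only finitely many eigenvalues of $A$, then $H(s)\to0$ as $s\to\infty$ in any smaller closed sector.
\end{enumerate}
\end{lem}

\pf Using $s(s-A)^{-1}=I+A(s-A)^{-1}$ a total of $r$ times gives
\[
H(s)=(CA^l)A(s-A)^{-1}A^jB .
\]
For $q=0$, part 1 is therefore Proposition~\ref{key}. For $q>0$, apply Lemma~\ref{thin} to $H(s)=\sum\nu_n^r(Ce_n)(B^*e_n)^*/(s-\nu_n)$.

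If an entry of $H(s)$ exceeds $\eps$ in modulus, then by Lemma~\ref{proper} there is an eigenvalue within $o(|s|)$ of $s$. This proves part 2. \eop

\begin{thm}\label{pair}
Suppose that the system has relative degree $r$ and smoothness $q$. Then $\det G\not\equiv0$, and the zeros $\mu_1,\mu_2,\dots$ and the eigenvalues $\lambda_1,\lambda_2,\dots$ can be numbered so that
\[
|\mu_n-\lambda_{n+mr}|=o(|\mu_n|^{1-q}).
\]
\end{thm}

\pf Define $h$ by
\[
1+h(s)=\det(I+M^{-1}H(s))=\frac{s^{mr}p_\infty(s)}{d(s)\det M}.
\]
Then $|h|\le\frac12$ outside a $q$-thin set $E$. By Lemma~\ref{proper}, with $w=-1$ and $w=\infty$, the zeros of $1+h$ can be paired with its poles so that each pair lies in one component of $E$. Pair the common zeros of $s^{mr}p_\infty$ and $d$ with themselves. Then discard the $mr$ pairs that come from the factor $s^{mr}$. \eop

For $m=r=1$, $V=0$ and $q=0$, this is essentially Nazarov's theorem \cite[Thm.~1.4]{EZ}, which is stated in terms of counting functions. The cases $q=1$ and $q=\frac32$ contain \cite[Thms.~5.3, 6.6, 6.8]{JM}, where each zero of a collocated system is shown to be close to some eigenvalue.

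\section{Root Locus}\label{rl}

\begin{defn}
A {\em root locus} is a sequence of continuous functions $f_n:[0,\infty)\to\mc$, called {\em branches}, such that $f_n(0)=\lambda_n$ and, for every $k$, the numbers $f_n(k)$ list all eigenvalues of $A_k$ with multiplicity.
\end{defn}

Where branches meet they can be continued in several ways. The results below hold for every choice.

For a system of relative degree $r$, let $\Omega$ be the set of roots of $\det(z^rI+M)$. These roots are non-zero, and their multiplicities add up to $mr$. A branch $f$ {\em follows} $\omega\in\Omega$ if $k^{-1/r}f(k)\to\omega$ as $k\to\infty$. The root $\omega$ is {\em free} if some open sector containing the ray $(0,\infty)\omega$ contains only finitely many eigenvalues of $A$.

\begin{thm}\label{main}
Let $A$ be nearly normal, and let $B:\mc^m\to\cZ$ and $C:D(A)\to\mc^m$ be bounded.
\begin{enumerate}
\item The system has a root locus.
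\item If $\det G\not\equiv0$, every branch tends to a zero or to infinity. A zero of multiplicity $j$ is the limit of exactly $j$ branches.
\end{enumerate}
If the system has relative degree $r$ and smoothness $q\ge0$, the following also hold.
\begin{enumerate}
\setcounter{enumi}{2}
\item Every unbounded branch follows some $\omega\in\Omega$.
\item A free root of multiplicity $j$ is followed by exactly $j$ branches.
\item If all roots are free, then exactly $mr$ branches are unbounded, and
\[
\sup_{k\ge0}|f_n(k)-\lambda_n|=o(|\lambda_n|^{1-q})\qquad(n\to\infty).
\]
\end{enumerate}
\end{thm}

\pf {\em Part 1.} Fix $L\in\mathbb N$ and take $E$ from Proposition~\ref{key} with $\eps=1/L$. Then $\sigma(A_k)\subset E$ for $0\le k\le L$.

A compact component of a locally compact Hausdorff space lies in a compact open subset (the \v{S}ura-Bura theorem). Hence $E$ is a countable disjoint union of compact, relatively open sets $Y_i$. Each $Y_i$ has positive distance from $E\setminus Y_i$, so there is a cycle in $\mc\setminus E$ that surrounds $Y_i$ and no other point of $E$. By Rouch\'e's theorem, the zeros of $p_k$ in $Y_i$ form an unordered tuple of constant length which depends continuously on $k\in[0,L]$. Such a tuple can be listed by continuous functions \cite[Thm.~II.5.2]{Kato}.

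Taking all $i$ gives a continuous list of the eigenvalues on $[L-1,L]$. Renumber these lists successively so that they agree at the integers.

{\em Part 2.} Since $k^{-m}p_k\to p_\infty$ locally uniformly, every finite cluster point of a branch as $k\to\infty$ is a zero. Let $\mu$ be a zero of multiplicity $j$, and take any sufficiently small disc about $\mu$. For all large $k$, the function $p_k$ has $j$ zeros in the disc and none on its boundary. By continuity, the same $j$ branches lie in the disc for all large $k$, and no other branch enters it. Both claims follow.

{\em Part 3.} Let $\delta>0$ be so small that the closed discs $\Delta_\omega$ of radius $\delta$ about the points of $\Omega$ are disjoint and omit $0$. Let $\Delta$ be their union. If $s\in\sigma(A_k)\setminus\sigma(A)$, then $k>0$ and $z=k^{-1/r}s$ satisfies $\det(z^rI+M+H(s))=0$. By Lemma~\ref{H} there is thus a $q$-thin set $E\supset\sigma(A)$ such that
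\begin{equation}\label{alt}
\sigma(A_k)\subset E\cup k^{1/r}\Delta\qquad\text{for all }k\ge0 .
\end{equation}

Let $f$ be an unbounded branch and put $z(k)=k^{-1/r}f(k)$. By part 2, $f(k)\to\infty$. Let $(k_1,k_2)$ be a maximal interval on which $z\notin\Delta$. By (\ref{alt}), $f$ stays in one component of $E$ on this interval. Hence $k_2<\infty$ and
\begin{equation}\label{exc}
z(k)=(k_1/k)^{1/r}z(k_1)(1+o(1)),\qquad k_1\le k\le k_2,
\end{equation}
where $o(1)$ is uniform in $k$ and refers to $k_1\to\infty$.

Suppose that $z(k_1)\in\Delta_\omega$ and $z(k_2)\in\Delta_{\omega'}$. By (\ref{exc}), the distance from $\omega'$ to the segment $[0,\omega]$ is at most $2\delta+o(1)$. As $\Omega$ is finite, this forces $\omega'\in[0,\omega]$ when $\delta$ is small and $k_1$ is large. So from some gain on, each passage of $z$ from one disc to a different one lowers the modulus of the centre. By continuity, only finitely many passages occur in a compact interval. Consequently $z$ eventually visits only one disc $\Delta_\omega$.

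For all later intervals $(k_1,k_2)$, equation (\ref{exc}) gives $(k_1/k_2)^{1/r}=1+O(\delta)+o(1)$. Using (\ref{exc}) again, $\limsup|z(k)-\omega|=O(\delta)$, with a constant that depends only on $\Omega$. Since $\delta$ is arbitrary, $z$ converges to a point of $\Omega$.

{\em Part 4.} Let $\omega$ be free and $\delta$ small. For large $k$ the disc $k^{1/r}\Delta_\omega$ misses $\sigma(A)$. By Lemma~\ref{H},
\[
\det\big(I+kG(k^{1/r}z)\big)\to z^{-mr}\det(z^rI+M)
\]
uniformly on $\Delta_\omega$. So for all large $k$ there are exactly $j$ eigenvalues of $A_k$ in $k^{1/r}\Delta_\omega$, and none on its boundary. They belong to the same $j$ branches throughout. These follow $\omega$ by part 3, and no other branch does.

{\em Part 5.} The count follows from parts 3 and 4. For small $\delta$, the distance from $\lambda_n$ to the closed cone $S=\bigcup_{t\ge0}t\Delta$ is at least a fixed multiple of $|\lambda_n|$ when $n$ is large. Hence $E_{\lambda_n}\cap S=\emptyset$ for large $n$. By (\ref{alt}), the branch $f_n$ stays in the closed set $E_{\lambda_n}$ as long as it has not met $S$. It therefore never meets $S$, and $|f_n(k)-\lambda_n|\le\diam E_{\lambda_n}$ for all $k$. \eop

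If $m=1$ and the system is minimal, then $G(f_n(k))=-1/k$ for $k>0$. So, as in \cite{JM}, each branch is a simple curve, and for $k>0$ branches meet only at critical points of $G$.

The rest of this section concerns the hypotheses of part 1. The first example satisfies all assumptions of \cite[Thm.~3.2]{JM} and contradicts its first assertion.

\begin{eg}\label{delay}{\bf (Delay equation)} \rm
Consider
\[
\dot x_1(t)=x_2(t-1),\qquad \dot x_2(t)=x_1(t)+u(t),\qquad y(t)=x_1(t).
\]
On $\mc^2\times L^2(-1,0;\mc^2)$, the operators $B$ and $C$ are bounded and $A$ is a generator with compact resolvent \cite[Sec.~2.4]{CZ}. A solution of $(s-A)x=Bu$ has the form $x=(\xi,e^{s\,\cdot}\xi)$ with $s\xi_1=e^{-s}\xi_2$. If also $Cx=\xi_1=0$, then $x=0$. So there are no invariant zeros, and the system is minimal.

The eigenvalues of $A_k$ are the roots of
\[
s^2e^s=1-k .
\]
For $k=0$ there are infinitely many, by Hadamard's factorization theorem. Only finitely many lie in the strip $|\im s|\le2\pi$, since $|s^2e^s|$ tends to $0$ and to $\infty$ at its ends. For $0\le k\le1$ there is no root on the lines $\im s=\pm2\pi$, because there $e^s>0$ and $s^2\notin[0,\infty)$. For $k=1$ the only root is $0$. Hence none of the infinitely many eigenvalues outside the strip can be continued to $k=1$.
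\end{eg}

\begin{eg}\label{string}{\bf (String with boundary control)} \rm
This well-known system, see \cite{CoxZ}, shows that (\ref{order}) is optimal. Let $w_{tt}=w_{xx}$ on $(0,1)$, with $w(0,t)=0$, $w_x(1,t)=u(t)$ and $y(t)=w_t(1,t)$. The generator is skew-adjoint with eigenvalues $i\pi(n+\frac12)$. The modal coefficients of $B$ and $C$ have constant modulus, so any $\beta,\gamma>\frac12$ can be used. The closed-loop eigenvalues solve $\cosh s+k\sinh s=0$, which has no root for $k=1$.
\end{eg}

The trace class cannot be replaced by any larger Schatten class $\mathfrak S_p$. The idea is to lead a branch to infinity between two close rows of poles.

\begin{thm}\label{sharp}
There is a minimal system with $m=1$, bounded $B$ and $C$, and $A=N+V$, where $N\le0$ is self-adjoint with compact resolvent and $V\in\mathfrak S_p(\cZ)$ for every $p>1$, that has no root locus. A simple eigenvalue moves from $0$ to $-\infty$ as $k$ increases from $0$ to $1$.
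\end{thm}

\pf Choose a smooth $\chi\ge0$ supported in $[-1,1]$ with $\sum_{j\in\mathbb Z}\chi(x+j)=1$, and put $\chi_j=\chi(\cdot+j)$. For $j\ge1$ and $0<\tau<1$ define
\[
\Phi_j(s)=\frac{\tau\delta}{\pi}\sum_{t\in\tau\mathbb Z}\frac{\chi_j(t)}{(s-t)^2+\delta^2},\qquad \delta=\tau\log^2\tau .
\]
It is first shown that, for fixed $j$,
\begin{equation}\label{approx}
\sup_{x\in\mathbb R}\,(1+x^2)\big(|\Phi_j-\chi_j|+|\Phi_j'-\chi_j'|\big)(x)\to0\qquad(\tau\to0).
\end{equation}
By Poisson summation,
\[
\hat\Phi_j(\xi)=e^{-\delta|\xi|}\sum_{l\in\mathbb Z}\hat\chi_j(\xi-2\pi l/\tau).
\]
In $L^1((1+|\xi|)d\xi)$, the term $l=0$ tends to $\hat\chi_j$. For $l\ne0$, split the integral at $|\xi-2\pi l/\tau|=\pi|l|/\tau$. As $\hat\chi_j$ decays rapidly, the norm of the $l$th term is
\[
O\big(|l|\tau^{-1}e^{-\pi|l|\log^2\tau}+\tau^2l^{-2}\big),
\]
and the sum of these bounds tends to $0$. Thus $\Phi_j\to\chi_j$ and $\Phi_j'\to\chi_j'$ uniformly. At distance at least $1$ from the support of $\chi_j$, the definition gives $|\Phi_j|+|\Phi_j'|=O(\delta/(1+x^2))$. This proves (\ref{approx}).

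Choose $\tau=\tau_j$ so small that the supremum in (\ref{approx}) is at most $2^{-j}$, the numbers $\delta_j$ are distinct, and $\eta_j=2^j\delta_j$ satisfies
\begin{equation}\label{eta}
\eta_j(6/\tau_j)^{j/(j+1)}\le2^{-j}.
\end{equation}
Put $\Phi=\sum_{j\ge1}\Phi_j$. Since $\sum_{j\ge1}\chi_j=1$ on $(-\infty,-1]$, we have $\Phi(x)\to1$ as $x\to-\infty$. Also $\Phi$ is bounded on $\mathbb R$, and $x^2|\Phi'(x)|<a$ for all $x<0$ and some $a>0$.

Let $\cZ$ be the orthogonal sum of $\mc$ and one copy of $\mc^2$ for each pair $(j,t)$ with $t\in\tau_j\mathbb Z$ and $\chi_j(t)>0$. For each $j$ there are at most $3/\tau_j$ such pairs. On $\mc$ put $A=N=0$ and $b=c=\sqrt a$. On the copy $(j,t)$ put $N=tI$ and
\[
A=\begin{bmatrix}t&\eta_j\\-\delta_j^2/\eta_j&t\end{bmatrix},\quad
b=\begin{bmatrix}0\\ \alpha\end{bmatrix},\quad
c=\begin{bmatrix}-\alpha\\0\end{bmatrix},\quad
\alpha=\Big(\frac{\tau_j\chi_j(t)}{2^j\pi}\Big)^{1/2}.
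\]
Then $b,c\in\cZ$, and $N\le0$ has compact resolvent. By (\ref{eta}), the part of $V=A-N$ with index $j$ has norm at most $2^{-j}$ in $\mathfrak S_{1+1/j}$. Hence $V\in\mathfrak S_p$ for every $p>1$.

With $Bu=bu$ and $C=\la\cdot,c\ra$, the transfer function is $G(s)=a/s-\Phi(s)$. The eigenvalues $0$ and $t\pm i\delta_j$ are simple and are poles of $G$, so the system is minimal. On $(-\infty,0)$ we have $G'<0$, and $G$ decreases from $-1$ to $-\infty$. So for $0<k<1$ the equation $G(x)=-1/k$ has exactly one negative root, which moves from $0$ to $-\infty$. This root is simple, so it is the only continuation of the eigenvalue $0$. \eop

\section{Self-Adjoint Systems}\label{sa}

A root that is not free need not be followed by the classical number of branches. For diffusion problems the possible discrepancy can be determined. A system with $m=1$ is called {\em real} if $G(\bar s)=\overline{G(s)}$.

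\begin{thm}\label{sathm}
Let $A$ be self-adjoint and bounded above, with compact resolvent. Suppose that $m=1$ and that the system is real, minimal and of relative degree $r$. If $\Omega$ contains no negative number, exactly $r$ branches are unbounded. Otherwise the number of unbounded branches lies between $r-1$ and $r+1$.
\end{thm}

\pf The roots in $\Omega$ are simple, and those off the negative real axis are free. It remains to show that at most two branches follow a root $\omega<0$.

Put $\zeta=s/\omega$ and $h(\zeta)=H(\omega\zeta)/M$. Since $\omega^r=-M$, the closed-loop eigenvalues satisfy $\zeta^r=k(1+h(\zeta))$ for $k>0$. Where $|h|<1$, define
\[
\varphi(\zeta)=\zeta(1+h(\zeta))^{-1/r}.
\]
Let $f$ follow $\omega$, and let $g(t)$ be whichever of $f(t^r)/\omega$ and its conjugate lies in the closed upper half-plane. Then $G(\omega g(t))=-t^{-r}$, so $g$ is a simple curve. Since $g(t)/t\to1$, we have $h(g(t))\to0$, and $\varphi(g(t))=t$ for large $t$. The claim is that $g(t)$, for large $t$, does not depend on $f$.

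For large $R$, remove the curve $g$ from $\{|\zeta|>R,\ \re\zeta>0\}$. Let $W$ be the component that contains the points with $\pi/8<\arg\zeta<\pi/2$. By the Jordan curve theorem, $g$ separates $W$ from the lower quadrant. So $W$ lies in the open upper half-plane and contains no pole of $h$. Along $\partial W$ we have $h\to0$ at infinity, by the above and Lemma~\ref{H}. A component of $\{|h|>\eps\}$ that meets $W$ sufficiently far out would thus lie in $W$, which contradicts Lemma~\ref{proper}. Hence $h\to0$ in $\overline W$. After a large closed disc is removed from $W$, the function $\varphi$ is holomorphic near $\overline W$, and $\varphi(\zeta)/\zeta\to1$ there.

For large $T$, the only points of $\partial W$ that $\varphi$ can map into
\[
S=\{w:|w|>T,\ |\arg w|<\pi/3\}
\]
are the points $g(t)$ with $t>T$. As $\varphi$ is proper on $\overline W$, the number of solutions of $\varphi(\zeta)=w$ in $W$ is constant on each of the sets $S_\pm=S\cap\{\pm\im w>0\}$. For large $w$, any solution satisfies $|\zeta-w|<|w|/10$. If $\arg w=-\pi/4$, this disc misses $W$. If $\arg w=\pi/4$, it lies in $W$ and contains exactly one solution, by Rouch\'e's theorem.

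So there is no solution for $w\in S_-$, and there is exactly one solution $\psi(w)$ for $w\in S_+$. The function $\psi$ is holomorphic. Far out on the ray $\arg w=\pi/4$ it does not depend on $f$, and by the identity theorem the same holds far out in $S_+$. Now let $w\to t>T$ from $S_+$. A cluster point $\zeta$ of $\psi(w)$ satisfies $\varphi(\zeta)=t$. It is not in $W$, since the open set $\varphi(W)$ misses $S_-$. Hence $\zeta=g(t)$, and the claim follows.

If three branches followed $\omega$, then for every large $k$ two of them would coincide. This is impossible, because $G$ has only countably many critical values. \eop

Both bounds are attained with $r=1$. A minimal collocated self-adjoint system has no unbounded branch \cite[Thm.~5.2]{JM}, while the next system has two.

\begin{eg}{\bf (Heat flow with a non-collocated sensor)} \rm
On $L^2(0,1)$ let $Aw=w''$ with $w'(0)=w(1)=0$. Let $Bu=bu$ and $C=\la\cdot,c\ra$, where $b=1$ and $c(x)=\frac{7\pi}2\cos\frac{\pi x}2-6$. No modal coefficient of $b$ or $c$ vanishes, and $CB=1$. With $s=z^2$,
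\[
G(s)=\frac7{z^2+\pi^2/4}-\frac6{z^2}+\frac{6\tanh z}{z^3}.
\]
For large $z$ with $\re z\ge2$, this gives $1/G=\phi(z)^2$ with $\phi(z)=z-3\tanh z+O(1/z)$. There $|\tanh z-1|<0.04$, so $|\phi(z)-(z-3)|<\frac12$. By Rouch\'e's theorem, for large $k$ the equation $\phi(z)^2=-k$ has exactly one root in each of the discs $|z-3\mp i\sqrt k|<1$, and none on their boundaries. Thus two complex conjugate branches tend to infinity, although the relative degree is one.
\end{eg}

\section{Collocated Skew-Adjoint Systems}\label{skew}

Let $A$ be skew-adjoint with compact resolvent, let $Bu=bu$ with $b\in\cZ$, and let $C=B^*$. Suppose that the system is minimal. Then
\[
G(s)=\sum_n\frac{a_n}{s-iy_n},\qquad a_n>0,\qquad \sum_na_n=\|b\|^2,
\]
with distinct real $y_n$. Since $\re G(s)$ has the sign of $\re s$, the zeros are imaginary and the branches lie in the open left half-plane for $k>0$. The function $\im G(iy)=\sum a_n/(y_n-y)$ has positive derivative. So the zeros are simple and interlace with the eigenvalues, as in \cite[Thm.~6.2]{JM}.

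In the wave equation example of \cite[Ex.~6.9, Fig.~3]{JM}, two branches reach the real axis and then tend to $-\infty$ and to $0$. All other branches run from an eigenvalue to a non-real zero. Whether this picture is general is left open in \cite[Sec.~7]{JM}. The next theorem confirms these features, with no further condition on $b$ or on the spectrum.

\begin{thm}\label{skewthm}
For a minimal collocated skew-adjoint system the following hold.
\begin{enumerate}
\item Exactly one branch is unbounded, and it satisfies $f(k)/k\to-\|b\|^2$. Every other branch converges to a zero, and each zero is the limit of exactly one branch.
\item If $b\in D(|A|^\theta)$ with $\theta\ge0$, then $\sup_{k\ge0}|f_n(k)-\lambda_n|=o(|\lambda_n|^{1-2\theta})$.
\item If the system is real, only finitely many branches meet the real axis, and the unbounded branch is real for large $k$. If $0\notin\sigma(A)$, exactly one other branch is real for large $k$, and it tends to $0$. If $0\in\sigma(A)$, there is no such branch.
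\end{enumerate}
\end{thm}

\pf The system has relative degree one and smoothness $2\theta$, and the only root $-\|b\|^2$ is free. Parts 1 and 2 thus follow from Theorem~\ref{main}. By part 2 with $\theta=0$, all but finitely many branches miss the real axis.

For a real system, $\sigma(A_k)$ is symmetric about that axis. The unbounded branch is eventually the only eigenvalue in a disc centred at $-k\|b\|^2$, so it is real. If $0\notin\sigma(A)$, then $G(0)$ is both real and imaginary, so $0$ is a zero. The branch that tends to $0$ is eventually the only eigenvalue in a disc about $0$, so it is real too. If $0\in\sigma(A)$, then $0$ is not a zero. In both cases all remaining branches have non-real limits. \eop

A branch need not end at a neighbouring zero. To describe what can occur, suppose that the spectrum is unbounded in both directions and that the branches are pairwise disjoint. Number the eigenvalues and zeros together by consecutive integers along the imaginary axis, giving the number $0$ to the start of the unbounded branch. The bounded branches then divide $\mathbb Z\setminus\{0\}$ into pairs. A division into pairs is called {\em planar} if it has no pair with $i<0<j$ and no two pairs $\{i,j\}$, $\{i',j'\}$ with $i<i'<j<j'$.

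\begin{thm}
The divisions that arise in this way from minimal collocated skew-adjoint systems are exactly the planar ones.
\end{thm}

\pf The branches are disjoint arcs in a half-plane, so the Jordan curve theorem shows that the division is planar.

Conversely, let a planar division be given. Each pair encloses finitely many pairs and is enclosed by finitely many. The innermost pair enclosing it, if there is one, is its {\em parent}. List the pairs as $\pi_1,\pi_2,\dots$ in order of non-decreasing distance from $0$, so that parents precede their children.

Put $G_0(s)=1/s$. We construct functions $G_n(s)=G_{n-1}(s)+a_n/(s-iy_n)$ and closed discs $\Delta_n$ about $iy_n$, of radius at most $1$. On $\Delta_n$, the function $G_{n-1}$ will be finite and $\im G_{n-1}$ will have a constant sign $\epsilon_n=\pm1$. Once $y_n$ and $\Delta_n$ are chosen, take $0<a_n\le2^{-n}$ with
\[
\frac{a_n}{|s-iy_n|}\le2^{-n-1}\min_{\Delta_j}|\im G_{j-1}|\qquad(s\in\partial\Delta_j,\ 1\le j\le n).
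\]
This ensures that $\im G_n$ has sign $\epsilon_j$ on $\partial\Delta_j$ for all $n\ge j$, and that the same holds for $G=\lim G_n$.

The point $iy_n$ is chosen as follows, where ``beyond'' means further from $0$.
\begin{itemize}
\item If $\pi_n$ has no parent, take $y_n$ with the sign of $\pi_n$ and with $|y_n|\ge n$, beyond all earlier discs. There $\im G_{n-1}\ne0$.
\item If $\pi_n$ has parent $\pi_j$, take $iy_n$ in the interior of $\Delta_j$, beyond the discs of the earlier children of $\pi_j$, at a point where $\im G_{n-1}$ is finite and has sign $-\epsilon_j$. For the first child, such points exist next to the pole $iy_j$, where the sign changes. For a later child, they exist just beyond the disc of the previous child.
\end{itemize}
Then take $\Delta_n$ small enough to have the required properties and to miss all earlier circles. The discs are nested and ordered in the same way as the pairs, and $|y_n|\to\infty$. So $G$ is the transfer function of the minimal system with $A=\operatorname{diag}(0,iy_1,iy_2,\dots)$ and $b=(1,\sqrt{a_1},\sqrt{a_2},\dots)$.

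On $\partial\Delta_n$ the function $G$ is nowhere real. Hence no branch meets this circle, and by the argument principle $\Delta_n$ contains equally many zeros and poles. Let $R_n$ be $\Delta_n$ with the discs of the children of $\pi_n$ removed. It contains one pole, $iy_n$, and therefore one zero, $\mu_n$. The branch from $iy_n$ stays in $R_n$ and tends to $\mu_n$. Thus the branches are disjoint. By Theorem~\ref{skewthm}, the branch from $0$ is unbounded and there are no further zeros.

Finally, follow the imaginary axis through $\Delta_n$. The sign of $\im G$ is $\epsilon_n$ at both ends, and it is $-\epsilon_n$ at both ends of each child disc. Within $R_n$ it changes only at $iy_n$ and $\mu_n$. So all child discs lie between $iy_n$ and $\mu_n$, and the division is the prescribed one. \eop

The two branches that end on the real axis need not start at the lowest frequencies either. Fix a symmetric spectrum omitting $0$ and any conjugate pair $\pm iy$ in it. Choose disjoint small discs about the other eigenvalues on which $(1+|s|)\,|\im(2s/(s^2+y^2))|$ is bounded below. Give $\pm iy$ the weight $1$ and the other eigenvalues sufficiently small symmetric weights. Then $G$ is nowhere real on the boundaries of these discs, so only the branches from $\pm iy$ reach the real axis.

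Theorem~\ref{main} also applies to damped systems with several inputs.

\begin{cor}
Consider $\ddot z+D_o\dot z+A_oz=Fu$, $y=F^*\dot z$, on a Hilbert space $\mathcal H$. Suppose that $A_o$ is self-adjoint and positive with compact inverse, that $D_oA_o^{-1/2}$ is of trace class, and that $F:\mc^m\to\mathcal H$ is injective. Then a root locus exists and exactly $m$ branches are unbounded. For these, the limits of $-f(k)/k$ are the eigenvalues of $F^*F$. All other branches converge to zeros.
\end{cor}

\pf On $D(A_o^{1/2})\times\mathcal H$, let $N$ be the undamped, skew-adjoint generator, and let $V(z,v)=(0,-D_ov)$. Then $A=N+V$ is nearly normal, $r=1$ and $M=F^*F$. Since $V$ is relatively compact, $\|V(s-N)^{-1}\|\to0$ as $s\to\infty$ with $|\arg(-s)|\le\pi/4$. Hence all roots are free. \eop

This covers an Euler--Bernoulli beam with any bounded damping, as well as waves and plates in any dimension with bounded damping of finite rank.

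\section{Future Research}

Theorem~\ref{sharp} shows that the existence theorem is optimal on the Schatten scale. It does not decide whether branches can escape for particular equations outside the nearly normal class. The wave equation with distributed viscous damping in two or more dimensions is a natural case.

Parts 1 and 2 of Theorem~\ref{main} need no relative degree, but the results on asymptotes do. Systems whose Markov parameters all vanish, and multivariable systems whose first non-zero Markov parameter is singular, remain to be treated.

\end{document}
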